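# A Sharp Limit on the Quantum Signature of Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Test masses in a quantized gravitational field are known to obey a stochastic geodesic deviation equation, provided the field is in a Gaussian state and the masses are treated at a saddle point. Here we construct such an equation for every state of the field, with a nonnegative noise distribution, and bound its error to all orders in the coupling. The detector must have a bounded quadrupole moment, but it may be nonlinear, entangled with a memory, and adaptively controlled. We find that no outcome is more probable in the quantized field than in the classical noise by more than a factor $e^{\Gamma T}$. Here $T$ is the observing time, and $\Gamma$ is a state-independent rate, 7% above the highest rate at which such a detector can spontaneously emit gravitons. The exponent is optimal to within the same 7%. Excluding classical waves at five standard deviations requires $\Gamma T>14$ in any state, while at weak coupling $\Gamma T=47$ suffices in the vacuum.

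## Introduction

A passing gravitational wave changes the separation of two falling masses. If the wave is a quantum field, the separation should also fluctuate. Parikh, Wilczek, and Zahariade made this precise by integrating out the field and deriving a Langevin equation for the separation [1]. Their noise depends on the state of the field and grows exponentially with squeezing, and they proposed its detection as evidence that gravity is quantized. Later treatments included all polarizations and directions [2]. These results concern Gaussian states and carry no error estimate. For a general state, the distribution they would assign to the noise is the Wigner function, which can be negative.

The interpretation of the noise has also been disputed. Carney, Domcke, and Rodd pointed out that random classical waves can produce both excess noise and detector clicks [3]. The work closest to ours is that of Bao *et al.* [4–6], who studied a harmonic detector mode exchanging quanta with the field. They showed that any field state has a classical counterpart with the same statistics up to higher orders in the coupling, and they extended the analysis to continuous readout. They also noted that highly squeezed detectors can in principle overcome this suppression. Other proposals use a quantum detector to probe the field without requiring an exotic source [7,8]. The question is therefore how much evidence for quantization the *best* experiment can collect, in the *best* state of the field.

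Here we answer that question for linearized gravity with quadrupole coupling. To each state of the field we assign a classical random tidal field, and we prove one inequality that compares the two for every experiment. It uses no saddle-point, rotating-wave, Markov, or single-mode approximation. It covers spin detectors and parametric couplings, which were left open in [4], and it covers arbitrary feedback. Because it bounds a ratio of probabilities, it also controls rare events and postselection. We then show that the inequality is essentially saturated. This fixes the time needed to exclude classical waves to within a factor of about three.

## Analysis

Let $\xi^i$ be the separation of a mass $m_0$ from a heavy partner. It couples to the tidal field $E_{ij}=-\frac12\ddot h_{ij}$. Expand this field in an orthonormal basis $e^A_{ij}$, $A=1,\dots,5$, of symmetric traceless tensors. In the interaction picture the coupling of [1] becomes

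$$
\hat H_I(t)=\sum_A \hat Q_A(t)\,\hat E_A(t),\qquad
\hat Q_A=\tfrac12 m_0\,e^A_{ij}\,\hat\xi^i\hat\xi^j-\bar Q_A , \tag{1}
$$

where $\bar Q_A(t)$ is any prescribed reference value. In terms of orthonormal graviton modes,

$$
\hat E_A(t)=\sum_k\big(f_{Ak}(t)\,\hat a_k+\text{h.c.}\big),\qquad
\langle0|\hat E_A(t)\hat E_B(s)|0\rangle=\hbar^2\delta_{AB}\,C(t-s). \tag{2}
$$

As in [1], a pointlike coupling needs a frequency cutoff $\Omega$. With an exponential cutoff, the sum over both polarizations and all directions gives

$$
C(u)=\int_0^\infty\frac{d\omega}{2\pi}\,J(\omega)\,e^{-i\omega u},\qquad
J(\omega)=\frac{8G}{5\hbar c^5}\,\omega^5e^{-\omega/\Omega}. \tag{3}
$$

By the detector we mean everything except the radiation field: the masses, the readout, the environment, and any quantum memory or controller. Measurements and feedback are then part of its unitary evolution, and enter through the time dependence of $\hat Q_A(t)$. An outcome of an experiment lasting a time $T$ is a detector operator $0\le\hat\Pi\le1$.

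We make two assumptions. First, the field starts in an arbitrary density operator $\rho$ on Fock space, uncorrelated with the detector. Second, the quadrupole has a finite range, $\|\hat Q_A(t)\|\le q_A$, as it does when the masses are confined. We use nothing else about the detector, not even the expression for $\hat Q_A$ in terms of $\hat\xi$.

With $q^2=\sum_Aq_A^2$, define

$$
\Gamma=q^2\int_{-\infty}^{\infty}|C(u)|\,du=\frac{36\,G\,\Omega^5q^2}{\hbar c^5},\qquad
\Gamma_0=q^2\max_\omega J(\omega)=0.9358\ldots\times\Gamma . \tag{4}
$$

The golden rule assigns the rate $J(\omega)\sum_A|\langle f|\hat Q_A|i\rangle|^2$ to a transition of frequency $\omega$. Thus $\Gamma_0$ is the highest rate of spontaneous graviton emission that the range of the quadrupole allows.

We now introduce two independent classical random fields. The first, $N_A(t)$, is obtained from equation (2) by replacing the $\hat a_k$ with complex numbers $\alpha_k$ drawn from the Husimi distribution of $\rho$. For finitely many modes this distribution is proportional to $\langle\alpha|\rho|\alpha\rangle$. It is nonnegative for every state.

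The second, $M_A(t)$, is a sparse train of pulses that does not depend on $\rho$. For each $A$, draw pairs of times $0<s<t<T$ from a Poisson process of intensity $q_A^2|C(t-s)|$. At both times of each pair, place a delta function of area $\pi\hbar j/2q_A$. The odd integers $j$ are drawn independently, with probabilities $p_j=4/\pi^2j^2$. Since $|C|$ is even, the mean number $\mu$ of pairs is at most $\Gamma T/2$.

Let $\hat U$ be the evolution operator of the detector and the quantized field. Let $U[w]$ be that of the detector alone in a classical tidal field $w$. The two are related by an exact identity, derived in the Supplemental information:

$$
\hat U=e^{\mu}\,V^\dagger\,\big\langle\,\zeta\;U[N+M]\,\big\rangle_M\,V . \tag{5}
$$

Here $V$ is the isometry that represents field states as functions of the $\alpha_k$ [9], and $\zeta$ is a phase that depends only on the pulses. Apart from the projection $V^\dagger$, quantum evolution differs from a classical average only by these phases and by the factor $e^\mu$.

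The pulses come from Riesz's interpolation formula, which has also been used to differentiate quantum circuits [10]. Poisson sampling of finite gates is used in a similar way in Hamiltonian simulation [11].

## Quantum geodesic deviation

In the classical field $N+M$, the Heisenberg equation for the separation is

$$
\ddot\xi^i+\big[N_{ij}(t)+M_{ij}(t)\big]\,\xi^j=F^i/m_0 , \tag{6}
$$

where $F^i$ collects the other forces. The detector itself remains quantum-mechanical. Let $P_{\rm cl}(\Pi)$ be the probability of an outcome under this equation, averaged over the noise. Let $P_\rho(\Pi)$ be its exact probability in the quantized field. Our main result is that **for every state, every detector obeying the two assumptions above, and every outcome,**

$$
P_\rho(\Pi)\;\le\;e^{\Gamma T}\,P_{\rm cl}(\Pi). \tag{7}
$$

The noise distribution is fixed by $\rho$, $T$, and the $q_A$. It does not depend on which experiment is performed.

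Applying equation (7) to $\Pi$ and to $1-\Pi$ gives $|P_\rho-P_{\rm cl}|\le1-e^{-\Gamma T}$. Equation (6) therefore predicts every probability to within $\Gamma T$. This holds for number states, cat states, and states entangled across modes, at any energy. Equation (7) also says that no data set, however improbable, can favor the quantized field over its classical counterpart by a Bayes factor greater than $e^{\Gamma T}$.

The mean of $N$ is the classical wave of [1]. Its covariance is the symmetrized quantum covariance used there, plus one more copy of the vacuum covariance. Equation (6) has no radiation reaction term. The extra noise and the missing reaction are both included in the error bound. The exponentially large noise of a squeezed state is present in $N$, and it has no effect on $\Gamma$.

The pulses serve to control rare outcomes. If only typical outcomes matter, we can drop the pulses and replace the range of the quadrupole by its root-mean-square value. Let $P_N$ be the probability in the field $N$ alone. Suppose that $\langle\hat Q_A(t)^2\rangle\le\sigma_A^2$ throughout the experiment, both in the quantized field and in the field $N$. Then

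$$
\Big(\sqrt{P_\rho(\Pi)}-\sqrt{P_N(\Pi)}\Big)^2\le\Gamma_\sigma T , \tag{8}
$$

where $\Gamma_\sigma$ is $\Gamma$ with $q_A$ replaced by $\sigma_A$. The $q_A$ may now be arbitrarily large.

Averaging over the Husimi distribution is a common approximation in strong-field optics, with known limitations [12]. Equation (8) supplies an error bound for it. Additive error bounds for changes of a Gaussian bath were obtained in [13]. That spontaneous emission should set the scale of field-quantization effects was anticipated for laser-driven atoms [14].

Many authors call a field classical if it is a mixture of coherent states, so that it keeps its vacuum fluctuations and radiation reaction [3–6]. Our method covers this definition as well. Let $P_{\rm coh}$ be the probability when $N+M'$ is superposed on the quantum vacuum, where $M'$ is built like $M$ with $|C|$ replaced by $2|\mathrm{Re}\,C|$. Then

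$$
P_\rho(\Pi)\le e^{2\Gamma T}\,P_{\rm coh}(\Pi). \tag{9}
$$

## Optimal tests

To see that the exponent in equation (7) is nearly optimal, take a single quadrupole component $\hat Q=q\hat\sigma_x$, belonging to a two-level system of frequency $\omega_0=5\Omega$. Divide the time $T$ into $n$ rounds. In each round, prepare the upper level with probability $p$ and the lower level otherwise, and measure the level at the end. A classical wave drives upward and downward transitions with equal probability, whereas the vacuum drives only downward ones. This asymmetry is a standard probe of quantum noise [15].

We work at weak coupling: $\Gamma/\Omega\to0$ at fixed $\Gamma T$, followed by $n\to\infty$. Take $p=1/2$, and let $\Pi$ be the event that every round ends in the lower level. Then, for *every* distribution of classical waves,

$$
P_{\rm vac}(\Pi)/P_{\rm cl}(\Pi)\;\longrightarrow\; e^{\Gamma_0T}. \tag{10}
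$$

No other choice of noise can therefore lower the exponent in equation (7) below $0.935\,\Gamma T$. The remaining gap depends on the shape of $J$. For a triangular passband $\Gamma_0=\Gamma$, so equation (7) is exactly optimal as a statement about general spectra.

The event in equation (10) is rare, but the same apparatus also gives a test that usually succeeds. Call a test conclusive if the quantized field passes it with probability at least $1/2$, while every classical wave passes it with probability at most $p_F<1/2$. Let $T_{\min}$ be the shortest duration of a conclusive test, optimized over all field states and all single-component detectors of range $q$. We find

$$
\ln\frac1{2p_F}\;\le\;\Gamma\,T_{\min}\;\le\;2.91\,\Big\lceil\ln\frac1{p_F}\Big\rceil . \tag{11}
$$

The lower bound holds at any coupling and for any number of components. The upper bound holds for sufficiently small $\Gamma/\Omega$, and its test uses the vacuum. At five standard deviations, $p_F=2.9\times10^{-7}$, this gives $14<\Gamma T_{\min}<47$.

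Excluding mixtures of coherent states does require a special source. Squeezing can slow the dephasing of a two-level system [16], and a spin-echo version of this effect provides a test. In the same weak-coupling limit, and for strong squeezing, it gives

$$
P_{\rm squeezed}(\Pi)\to1,\qquad
\limsup\ \sup_{\text{coherent states}}P(\Pi)\le e^{-4\Gamma_0T/\pi^2}. \tag{12}
$$

The best possible exponent in equation (9) thus lies between $0.37\,\Gamma T$ and $2\,\Gamma T$.

## Discussion

We have obtained a stochastic geodesic deviation equation for an arbitrary state of the gravitational field, together with a nearly optimal bound on its error. Let us estimate that bound. For an arm of length $\xi_0$ whose end mass stays within $\delta\ll\xi_0$ of a prescribed path, $q\simeq\sqrt{2/3}\,m_0\xi_0\delta$, and so

$$
\Gamma\simeq\frac{24\,G\,\Omega^5m_0^2\,\xi_0^2\,\delta^2}{\hbar c^5}.
$$

As an illustration, take $m_0=40$ kg, $\xi_0=4$ km, $\delta=10^{-14}$ m, and one year of data. A cutoff $\Omega=2\pi\times1$ kHz gives $\Gamma T\approx5\times10^{-9}$. Even $\Omega=c/\xi_0$, beyond which a quadrupole description is not meaningful, gives only $\Gamma T\approx10^{-3}$. In this model of an interferometer arm, no source, readout, or control scheme can raise the odds in favor of quantization by more than about a tenth of a percent.

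The noise predicted in [1] may still be large, and it would carry information about its source. But equation (11) shows that even the most favorable source shortens a five-sigma exclusion of classical waves by less than a factor of 3.3, compared with an ideal detector in empty space. In every state, the detector must be capable of spontaneously emitting more than ten gravitons during the experiment.

These conclusions have limits. The rate $\Gamma$ depends strongly on the cutoff; equation (10) shows that this is unavoidable if only the range of the quadrupole is restricted. Our two tests assume that there is no other dissipation, and the first excludes externally imposed classical waves, not hybrid theories with back-reaction. We have neglected graviton self-interactions. Newtonian forces belong to the detector Hamiltonian, so our bounds do not constrain tests of gravitationally induced entanglement [17].

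The derivation of equation (7) does not use the particular form of $C$. For any finite set of free Bose fields with continuous vacuum correlators $\hbar^2C_{AB}(t,s)$, the same steps give the exponent $\sum_{A,B}q_Aq_B\int_0^T\!\int_0^T|C_{AB}(t,s)|\,dt\,ds$. The bound therefore applies also to detector networks and to searches for axion dark matter.

---

# Supplemental information

We set $\hbar=c=1$. The $\hat Q_A(t)$ are self-adjoint and piecewise strongly continuous on a separable Hilbert space. Components with $q_A=0$ are omitted. The initial detector state is taken to be a vector $\phi$, by purification if necessary. We write $\mathcal D$ for the dense set of finite linear combinations of graviton number states. As usual, $\hat U$ is the unitary operator given on $\mathcal D$ by the Dyson series, whose convergence is checked below.

### Derivation of Equation (1)

The interaction Lagrangian of [1] is $-\frac12m_0\dot h_{ij}\dot\xi^i\xi^j$. A canonically normalized mode $y$ therefore has

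$$
L=\tfrac12(\dot y^2-\omega^2y^2)-\dot y\,\dot Y,
$$

where $Y=\frac14m_0\,\xi^i\xi^j\,\partial h_{ij}/\partial y$. Substituting $y=y'+Y$ gives

$$
L=\tfrac12(\dot y'^2-\omega^2y'^2)-\omega^2y'Y-\tfrac12(\dot Y^2+\omega^2Y^2).
$$

Summed over modes, the second term is $-\frac12m_0E_{ij}\xi^i\xi^j$. The last term involves only the detector, and we count it as part of the detector's own dynamics in both the quantum and the classical description. The state $\rho$ refers to the modes $y'$.

It remains to subtract $\bar Q_A$. The coupling $\sum_A\bar Q_A\hat E_A$ generates a displacement of the field, which commutes with $\hat\Pi$. Factoring it out shifts $\hat E_A$ by a known function, the classical field of the reference motion. We include this function in the detector Hamiltonian.

### Derivation of Equations (3) and (4)

With polarization tensors $\epsilon^s_{ij}$ of unit norm, the field at the detector is

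$$
\hat h_{ij}(t)=\sqrt{32\pi G}\sum_s\int\frac{d^3k}{(2\pi)^{3/2}\sqrt{2\omega}}\;e^{-\omega/2\Omega}\,\epsilon^s_{ij}\,\hat a_{\mathbf k s}\,e^{-i\omega t}+\text{h.c.}
$$

The polarization sum is a rank-two projector on the five-dimensional space of symmetric traceless tensors. Its angular average is therefore $\frac25\delta_{AB}$, and

$$
C(u)=32\pi G\cdot\frac25\int_0^\infty\frac{\omega\,d\omega}{4\pi^2}\,\frac{\omega^4}{4}\,e^{-\omega/\Omega-i\omega u}
=\frac{96\,G\,\Omega^6}{\pi\,(1+i\Omega u)^6}.
$$

This is equation (3). Since $\int_{-\infty}^\infty(1+z^2)^{-3}dz=3\pi/8$, we have $\int|C|=36\,G\Omega^5$. The maximum of $J$ lies at $\omega_0=5\Omega$ and equals $5000\,e^{-5}G\Omega^5$. These two values give equation (4).

### Derivation of Equation (5)

Let $\gamma$ be the measure under which the $\alpha_k$ are independent, each with density $e^{-|\alpha_k|^2}/\pi$. Define

$$
V|n_1,n_2,\dots\rangle=\prod_k\frac{(\alpha_k^*)^{n_k}}{\sqrt{n_k!}} .
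$$

This is an isometry from Fock space into $L^2(\gamma)$, and it satisfies

$$
V\hat a_k^\dagger=\alpha_k^*\,V,\qquad V\hat a_k=\frac{\partial}{\partial\alpha_k^*}\,V .
$$

The Husimi distribution of a pure state $\Psi$ is $|V\Psi|^2d\gamma$, and that of a mixed state follows by linearity. The field $N_A(t)=\sum_k\big(f_{Ak}(t)\alpha_k+\text{c.c.}\big)$ is Gaussian under $\gamma$, with covariance $2\delta_{AB}\,\mathrm{Re}\,C(t-s)$.

The relation $V\hat a_k^\dagger=\alpha_k^*V$ and its adjoint give

$$
V^\dagger N_{A_1}(t_1)\cdots N_{A_m}(t_m)\,V=\mathcal A\big[\hat E_{A_1}(t_1)\cdots\hat E_{A_m}(t_m)\big], \tag{S1}
$$

where $\mathcal A$ places all annihilation operators on the left. By Wick's theorem, an ordinary product of fields is a sum over partial pairings, with the unpaired fields in this order. Each pair contributes the contraction

$$
\hat E_A(t)\hat E_B(s)-\mathcal A\big[\hat E_A(t)\hat E_B(s)\big]
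=-\sum_kf_{Ak}(t)^*f_{Bk}(s)=-\delta_{AB}\,C(t-s)^* . \tag{S2}
$$

For a kernel $K$ and an integrable waveform $w$, define

$$
U_K[w]=\sum_{k\ge0}\frac1{k!}\Bigg(\prod_{l=1}^k\sum_{A_l}\int_{0<s_l<t_l<T}\!\!dt_l\,ds_l\,K(t_l-s_l)\Bigg)\,
\mathcal T\Big\{U[w]\prod_{l=1}^k\hat Q_{A_l}(t_l)\hat Q_{A_l}(s_l)\Big\}. \tag{S3}
$$

The symbol $\mathcal T$ means that the evolution $U[w]$ is interrupted at each $t_l$ and $s_l$ to insert the corresponding $\hat Q$. The pieces of $U[w]$ are unitary. Hence the $k$th term has norm at most $\mu_K^k/k!$, where

$$
\mu_K=q^2\int_{0<s<t<T}|K(t-s)|\,dt\,ds .
$$

Now apply (S1) and (S2) to each term of the Dyson series. Each pair acquires the factor $(-i)^2(-C^*)=C^*$, and the unpaired fields sum to $U[N]$. Thus

$$
\hat U=V^\dagger\,U_{C^*}[N]\,V . \tag{S4}
$$

To justify the rearrangement, act on $\phi\otimes\Psi$ with $\Psi\in\mathcal D$, and put $Z=\sum_Aq_A\int_0^T|N_A|\,dt$. Minkowski's inequality and the Gaussian moments of $N$ give $\|Z\|_{L^p(\gamma)}\le b\sqrt p$ for some constant $b$. By Hölder's inequality, the term with $k$ pairs and $m$ unpaired fields has norm at most

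$$
\frac{\mu^k}{k!}\,\frac{\|Z^m\,V\Psi\|_{L^2}}{m!}\le\frac{\mu^k}{k!}\,\frac{(2b\sqrt m)^m}{m!}\,\|V\Psi\|_{L^4}.
$$

The last norm is finite because $V\Psi$ is a polynomial, so the double series converges absolutely. Both sides of (S4) are bounded operators, so the identity extends from $\mathcal D$ to all states.

Next we turn each insertion into a pulse. The triangle wave of period $4q_A$ that equals $z$ on $[-q_A,q_A]$ has the Fourier series

$$
z=q_A\sum_{j\ \rm odd}p_j\,i^{\,j}\,e^{-i\pi jz/2q_A},\qquad
p_j=\frac4{\pi^2j^2},\qquad\sum_{j\ \rm odd}p_j=1 .
$$

The sum runs over both signs of $j$ and converges uniformly. By the spectral theorem we may put $z=\hat Q_A(t)$. Inserting $e^{-i\pi j\hat Q_A(t)/2q_A}$ at time $t$ is the same as adding a delta function of area $\pi j/2q_A$ to $w_A$.

Make this substitution for every insertion in (S3). Each pair then carries the positive weight $q_A^2|K(t-s)|\,p_jp_{j'}$ and the phase $i^{\,j+j'}K/|K|$. Together with the factor $1/k!$, the positive weights are $e^{\mu_K}$ times the probabilities of a Poisson process. Calling the resulting pulse train $M_K$ and the product of the phases $\zeta$, we have

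$$
U_K[w]=e^{\mu_K}\,\big\langle\,\zeta\;U[w+M_K]\,\big\rangle_{M_K}. \tag{S5}
$$

For $K=C^*$, $M_K=M$ and $\mu_K=\mu$. Equations (S4) and (S5) then give equation (5).

### Derivation of Equation (7)

Both probabilities are linear in $\rho$, so it suffices to treat a pure state $\Psi$. The operator $\hat\Pi^{1/2}$ commutes with $V^\dagger$, and $\|V^\dagger\|=1$. Equation (5) therefore gives

$$
\begin{aligned}
P_\Psi(\Pi)=\big\|\hat\Pi^{1/2}\hat U(\phi\otimes\Psi)\big\|^2
&\le e^{2\mu}\int d\gamma\,|V\Psi|^2\,\Big\|\big\langle\zeta\,\hat\Pi^{1/2}U[N+M]\phi\big\rangle_M\Big\|^2\\
&\le e^{2\mu}\int d\gamma\,|V\Psi|^2\,\Big\langle\big\|\hat\Pi^{1/2}U[N+M]\phi\big\|^2\Big\rangle_M .
\end{aligned}
$$

The second step uses convexity of the squared norm and $|\zeta|=1$. The last integral is $P_{\rm cl}(\Pi)$, and $2\mu\le\Gamma T$.

### Derivation of Equation (8)

Purify $\rho$ with a spectator system on which $V$ acts trivially, and first take $\Psi\in\mathcal D$. Write $U_N(t,s)$ for the classical evolution from $s$ to $t$, and set

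$$
\psi(t)=\hat U(t)(\phi\otimes\Psi),\qquad \chi(t)=U_N(t,0)\,\phi\otimes V\Psi .
$$

The unit vectors $V\psi$ and $\chi$ lie in the same Hilbert space. They purify the detector states of the quantum and the classical description, respectively.

Gaussian integration by parts gives $V^\dagger\alpha_k^*\chi=\hat a_k^\dagger V^\dagger\chi+V^\dagger\,\partial\chi/\partial\alpha_k$. We also have $V^\dagger\alpha_k\chi=\hat a_kV^\dagger\chi$. Hence

$$
V^\dagger N_A(t)\,\chi=\hat E_A(t)\,V^\dagger\chi+V^\dagger D_A(t)\,\chi,\qquad
D_A(t)=\sum_kf_{Ak}(t)^*\frac{\partial}{\partial\alpha_k}.
$$

The derivative annihilates $V\Psi$, which depends only on $\alpha^*$. This is why the state of the field drops out of the bound. Since $D_A(t)N_B(s)=\delta_{AB}\,C(t-s)^*$,

$$
D_A(t)\,\chi(t)=-i\int_0^tds\;C(t-s)^*\,U_N(t,s)\,\hat Q_A(s)\,\chi(s).
$$

When we differentiate the overlap using the two Schrödinger equations, the terms containing $\hat E_A$ cancel. What remains is

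$$
\frac{d}{dt}\langle V\psi|\chi\rangle=-\sum_A\int_0^tds\;C(t-s)^*\,
\big\langle V\hat Q_A(t)\psi(t)\,\big|\,U_N(t,s)\hat Q_A(s)\chi(s)\big\rangle .
$$

The overlap equals one at $t=0$, so

$$
\|V\psi(T)-\chi(T)\|^2\le2\sum_A\int_{0<s<t<T}|C(t-s)|\;\|\hat Q_A(t)\psi(t)\|\;\|\hat Q_A(s)\chi(s)\|\;dt\,ds .
$$

Both sides are continuous in $\Psi$, so this holds for every state. Under the stated hypothesis the right side is at most $\Gamma_\sigma T$. Finally, $\sqrt{P_\rho}=\|\hat\Pi^{1/2}V\psi\|$ and $\sqrt{P_N}=\|\hat\Pi^{1/2}\chi\|$ differ by at most $\|V\psi-\chi\|$.

### Derivation of Equation (9)

Let $W$ be an independent classical Gaussian field with mean zero and covariance $\delta_{AB}K$, where $K=2\,\mathrm{Re}\,C$. Equations (S3) and (S5) remain valid when $U[w]$ is replaced by the quantum evolution $U[\hat E+w]$, because they use only unitarity.

Averaging a Dyson series over $W$ inserts pairs of $\hat Q$'s with weight $-K$. These cancel the insertions in (S3), and so

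$$
\hat U=\big\langle U_K[\hat E+W]\big\rangle_W=e^{\mu_K}\big\langle\,\zeta\;U[\hat E+W+M']\,\big\rangle_{W,M'},\qquad\mu_K\le\Gamma T .
$$

The series converge absolutely on $\mathcal D$, as before. By convexity, $P_\Psi$ is at most $e^{2\Gamma T}$ times the average probability in the field $\hat E+W+M'$ and the state $\Psi$.

The contraction that converts normal order to the order $\mathcal A$ is $C+C^*=K$. The normally ordered moments of $\hat E+W$ in the state $\Psi$, averaged over $W$, are therefore the $\mathcal A$-ordered moments of $\hat E$. By (S1), these are the moments of $N$. They are thus also the averaged normally ordered moments of $\hat E+N$ in the vacuum.

The two fields have the same commutators, so all their ordered moments agree. Their Dyson series then give the same probabilities for each $M'$, and the average above equals $P_{\rm coh}$. Continuity in $\Psi$ and linearity in $\rho$ extend the result to all states.

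### Derivation of Equation (10)

Resetting the detector is equivalent to using a fresh two-level system in each round $\ell$, of duration $\tau=T/n$. During that round $\hat Q(t)=q\big(\hat\sigma_+^{(\ell)}e^{i\omega_0t}+\text{h.c.}\big)$.

In any classical wave, each system undergoes a unitary transformation. For $p=1/2$ it starts and ends maximally mixed. Hence $P_{\rm cl}(\Pi)=2^{-n}$ exactly.

In the vacuum, expand both $\hat U$ and $\hat U^\dagger$ in a probability and apply Wick's theorem. Each end of a contraction can lie in either factor, so the terms with $k$ contractions total at most $(2\Gamma T)^k/k!$ in absolute value. The terms in which some contraction joins two different rounds total at most $2\varepsilon\,e^{2\Gamma T}$, where

$$
\varepsilon=q^2\iint_{\text{different rounds}}|C(t-s)|\,dt\,ds\;\le\; q^2T\int_{-\infty}^\infty\min\!\big(|u|/\tau,\,1\big)\,|C(u)|\,du . \tag{S6}
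$$

Let $q\to0$ with $\Omega$, $n$, and $x=\Gamma_0T$ fixed. Then $q^2T$ is constant and $\tau\to\infty$, so $\varepsilon\to0$ by dominated convergence. The other terms factorize into independent rounds, each starting in the vacuum.

In one round, the probabilities of a downward and an upward transition, starting from the appropriate level, are

$$
q^2\int_0^\tau\!\!\int_0^\tau C(t-s)\,e^{\pm i\omega_0(t-s)}\,dt\,ds+R_\pm ,\qquad
|R_\pm|\le e^{2\Gamma T/n}-1-\frac{2\Gamma T}{n}=O(n^{-2}).
$$

The first term tends to $q^2\tau J(\omega_0)=x/n$ for the downward transition. It tends to zero for the upward one, because $C$ contains no negative frequencies. Therefore

$$
2^nP_{\rm vac}(\Pi)=\big[1+x/n+O(n^{-2})\big]^n+o(1)\qquad\text{as }q\to0 ,
$$

and the limit $n\to\infty$ gives $e^{x}$.

This argument applies to any spectrum supported on positive frequencies whose $C$ is integrable. If $J$ is a symmetric triangle centered on $\omega_0$, then $e^{i\omega_0u}C(u)$ is a nonnegative Fejér kernel. In that case $\int|C|=J(\omega_0)$, so $\Gamma=\Gamma_0$.

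### Derivation of Equation (11)

For the lower bound, we first check that our noise can be approximated by ordinary classical waves, meaning those with $\sum_k|\alpha_k|^2<\infty$.

Such waves are dense in $L^1[0,T]$. Indeed, suppose bounded real functions $g_A$ on $[0,T]$ are orthogonal to all of them. Then $\sum_A\int g_Af_{Ak}\,dt=0$ for every $k$, and so $\sum_A\int J(\omega)|\tilde g_A(\omega)|^2d\omega=0$. The Fourier transforms $\tilde g_A$ are entire, so they vanish identically.

Duhamel's formula gives $\|U[w]-U[w']\|\le\sum_Aq_A\|w_A-w'_A\|_{L^1}$. Almost surely, $N$ is integrable and $M$ has finitely many pulses, located at distinct continuity points of $\hat Q$. Replacing the pulses by narrow bumps approximates $U[N+M]$ strongly.

A test that every ordinary wave passes with probability at most $p_F$ therefore has $P_{\rm cl}\le p_F$. Equation (7) then requires $\frac12\le e^{\Gamma T}p_F$, which is the lower bound. An ordinary wave superposed on the vacuum is a coherent state, so the same approximation shows that $P_{\rm coh}$ never exceeds the supremum of the probability over coherent states.

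For the upper bound, use the two-level experiment with $p=1/e$, and put $k=\lceil\ln(1/p_F)\rceil$. The test is passed if at least $k$ transitions occur and all of them are downward.

The two off-diagonal entries of a $2\times2$ unitary matrix have equal modulus. In a classical wave, the set of rounds containing a transition is therefore independent of the preparations. Given that set, each of its rounds began in the upper level independently with probability $p$. The test is thus passed with probability at most $p^k\le p_F$.

In the vacuum, the preceding derivation shows that the probability of any upward transition tends to zero. The number of downward transitions becomes Poisson distributed with mean $\Gamma_0T/e$. For $\Gamma T=2.91\,k$, this mean exceeds $k$. A Poisson variable with integer mean $k$ has median $k$ [18], so the limiting probability of passing is strictly greater than $1/2$. It is therefore at least $1/2$ for some finite $n$ and all sufficiently small $\Gamma/\Omega$.

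### Derivation of Equation (12)

In round $\ell$, let $\hat Q(t)=q\,S(t)\,\hat\sigma_z^{(\ell)}$, where $S(t)=\mathrm{sgn}\cos\omega_0t$ is produced by spin flips. Prepare $\sigma_x=+1$, and let $\Pi$ be the event that every round ends with $\sigma_x=+1$.

Because $\hat\sigma_z^2=1$, the evolution during a round is a phase times $\exp(-i\hat\sigma_z\hat X_\ell)$, where $\hat X_\ell=q\int_{\text{round }\ell}S\,\hat E\,dt$. Hence

$$
P_\Psi(\Pi)=\big\|\cos\hat X_n\cdots\cos\hat X_1\,\Psi\big\|^2 .
$$

Let $g_{\ell\ell'}=\langle0|\hat X_\ell\hat X_{\ell'}|0\rangle$. As $q\to0$, the off-diagonal entries vanish by (S6). The autocorrelation function of $S$ is $\sum_{j\ \rm odd}p_je^{ij\omega_0u}$, so each diagonal entry tends to

$$
v=q^2\tau\sum_{j>0\ \rm odd}p_j\,J(j\omega_0)\;\ge\;\frac{4x}{\pi^2n}.
$$

Note that $nv$ does not depend on $n$.

Expanding the cosines expresses $P_\Psi$ as a finite sum of expectation values of displacement operators. In a coherent state, each term is a continuous function of $g$ multiplied by a phase that depends on the means $\langle\hat X_\ell\rangle$. Thus, uniformly over coherent states,

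$$
P(\Pi)=\prod_\ell\frac{1+e^{-2v}\cos2\langle\hat X_\ell\rangle}{2}+o(1)\le\Big(\frac{1+e^{-2v}}2\Big)^n+o(1).
$$

As $n\to\infty$, the last power tends to $e^{-nv}\le e^{-4x/\pi^2}$.

To construct the squeezed state, write $\hat X_\ell=\hat c_\ell+\hat c_\ell^\dagger$, where $\hat c_\ell$ is the annihilation part. Then $[\hat c_\ell,\hat c_{\ell'}^\dagger]=g_{\ell\ell'}$, so the operators $\hat b=g^{-1/2}\hat c$ describe $n$ independent modes. Moreover, $\hat X_\ell=\sqrt v\,(\hat b_\ell+\hat b_\ell^\dagger)$ up to terms whose coefficients vanish as $q\to0$. Squeeze each of these modes so that $\hat b_\ell+\hat b_\ell^\dagger$ has mean zero and variance $e^{-2r}$. The same expansion gives

$$
P_{\rm squeezed}(\Pi)\to\Big(\frac{1+\exp(-2ve^{-2r})}2\Big)^n\ge\exp\big(-nv\,e^{-2r}\big),
$$

which tends to one as $r\to\infty$, uniformly in $n$.
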